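# A Short Proof of Rigidity for Sato–Tate Measures

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Larsen proved that a Sato–Tate measure is singled out among all Sato–Tate measures by finitely many moments, provided that every group giving rise to it has semisimple identity component. We give a short, self-contained proof. Averaging and one inequality for commutators of unitary matrices take the place of finiteness theorems for conjugacy classes of subgroups.

## 0. Introduction

By a *pair* $(G,V)$ we mean a compact Lie group, possibly disconnected, with a faithful finite-dimensional complex representation. Its **Sato–Tate measure** $\mu_{G,V}$ is the law of $\operatorname{tr}(g|V)$ for a Haar-random $g\in G$. The moments of this measure are the integers
$$F_{G,V}(a,b)=\int_G \operatorname{tr}(g)^a\,\overline{\operatorname{tr}(g)}^{\,b}\,dg=\dim\bigl(V^{\otimes a}\otimes V^{*\otimes b}\bigr)^G,\qquad a,b\ge0,$$
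and they determine it by the Stone–Weierstrass theorem. When do finitely many of them suffice? We topologize the set of all Sato–Tate measures, with no bound on $\dim V$, by convergence of each moment. The question is then which points are isolated.

The main theorem of Larsen's paper [8, Theorem 3.3] says that $\mu$ is isolated if $G^\circ$ is semisimple for every pair with $\mu_{G,V}=\mu$. (The trivial group counts as semisimple.) His proof uses Richardson's deformation theorem and Jordan's theorem to obtain two finiteness results for conjugacy classes of subgroups, and then descends through a finite graph of pairs. An, Yu and Yu [1] proved the analogue for dimension data of subgroups of a fixed compact group. Jun Yu [12] reproved that analogue by extracting a limit from a sequence of subgroups. His argument is an induction on dimension, based on the finiteness of the set of conjugacy classes of Lie primitive subgroups.

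We also pass to a limit, using the Hausdorff metric. Two facts about this metric are needed, and both are known. First, subgroups near $G$ can be conjugated into $G$; this is due to Montgomery and Zippin [9]. Second, if $G^\circ$ is semisimple, then $G$ is not a limit of proper closed subgroups; see tom Dieck [4, IV.3] and Csikós, Kátay, Kocsis and Pálfy [2, §3]. The proof of the second fact in [2], which builds on an argument of Tholozan, takes a limit of Lie algebras. It then uses the theorems of Myers and Montgomery–Zippin to reduce to Turing's theorem [10] on approximation by finite groups. Freedman, Kitaev and Lurie [5] obtain a quantitative version for connected groups with trivial center, treating discrete and non-discrete subgroups separately.

We prove both facts directly, and use none of the results just cited. The main simplification is in the second. Suppose that the greatest distance from a point of $G$ to a closed subgroup $H$ is a small number $\delta$. Write a farthest point as a product of commutators of elements near $1$, and move each of these elements into $H$. The product moves by at most $\delta/2$, so $\delta=0$. This argument never examines the structure of $H$, so it needs no induction and no theorem on finite linear groups.

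The devices used have their own history. The expression as a product of commutators goes back to van der Waerden [11]. The cancellation of errors in commutators is the mechanism of the Solovay–Kitaev theorem [7], [3]. Our proof of the first fact is a form of Cartan's center of mass argument (compare [6]). The bound on $\dim V$ in Proposition 3.1 is Larsen's.

Section 1 contains the facts about subgroups, and Section 3 deduces the main theorem from them. Sections 2 and 4 are not needed for that proof. They recover the converse and Larsen's theorem on limits of finite groups.

## 1. Three facts about closed subgroups

We use the operator norm on matrices. The distance $\|x-y\|$ on $U(n)$ is invariant under left and right translation. For closed subgroups of $U(n)$, the notation $G_i\to G$ means convergence in the associated Hausdorff metric. Haar measures have mass $1$.

Recall that the non-empty closed subsets of a compact metric space form a compact space in the Hausdorff metric. Recall also that a closed subgroup $G\subset U(n)$ is a Lie subgroup, and that $U(n)/G$ is a compact manifold on which $U(n)$ acts smoothly.

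**Lemma 1.1:** *Every sequence of closed subgroups of $U(n)$ has a subsequence converging to a closed subgroup. If $G_i\to G$, if $K$ is a compact metric space, and if $\phi\colon U(n)\times K\to\mathbb C$ is continuous, then*
$$\int_{G_i}\phi(h,x)\,dh\longrightarrow\int_G\phi(g,x)\,dg\qquad\text{uniformly in }x\in K.$$

*Proof:* Some subsequence converges to a closed set. This set consists of the limits of convergent sequences $g_i\in G_i$, so it is a group.

Now let $G_i\to G$ and $\eta>0$. By uniform continuity, choose $\delta>0$ such that $|\phi(u,x)-\phi(v,x)|\le\eta$ whenever $\|u-v\|\le\delta$. For large $i$, each $h\in G_i$ is within $\delta$ of some $h'\in G$. Then $\int_G\phi(hg,x)\,dg$ is within $\eta$ of $\int_G\phi(h'g,x)\,dg=\int_G\phi(g,x)\,dg$. Hence
$$\int_{G_i}\int_G\phi(hg,x)\,dg\,dh$$
is within $\eta$ of $\int_G\phi(g,x)\,dg$. Approximating $g$ by an element of $G_i$ instead shows that it is also within $\eta$ of $\int_{G_i}\phi(h,x)\,dh$. ∎

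**Lemma 1.2:** *If $G_i\to G$, there are $u_i\to1$ in $U(n)$ such that $u_i^{-1}G_iu_i\subset G$ for all large $i$.*

*Proof:* Let $o$ be the base point of $X=U(n)/G$. Choose a smooth function $f\ge0$ on $X$ which vanishes exactly at $o$ and has positive definite Hessian there. (Patch $|x|^2$, in a chart centered at $o$, with the constant $1$.) For a closed subgroup $H\subset U(n)$, the function
$$f_H(x)=\int_H f(hx)\,dh$$
is smooth and $H$-invariant.

Each $g\in G$ acts by a diffeomorphism fixing $o$. So each function $x\mapsto f(gx)$ has the properties required of $f$, and so does their average $f_G$. Fix a closed coordinate ball $K$ about $o$ on which the Hessian matrix of $f_G$ is positive definite.

By Lemma 1.1, $f_{G_i}\to f_G$ uniformly on $X$. Thus any given neighborhood of $o$ contains all the global minimum points of $f_{G_i}$ once $i$ is large. By the same lemma, applied to the second derivatives of $f(ux)$ in $x$, the Hessian matrices converge uniformly on $K$. Thus $f_{G_i}$ is strictly convex on $K$ for large $i$.

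It follows that, for large $i$, the function $f_{G_i}$ has exactly one global minimum point $x_i$, and that $x_i\to o$. Being unique, $x_i$ is fixed by $G_i$. Since $U(n)\to X$ is open, we can write $x_i=u_io$ with $u_i\to1$. Then $u_i^{-1}G_iu_i$ fixes $o$, so it lies in $G$. ∎

The next proposition uses semisimplicity only through the equation $[\mathfrak g,\mathfrak g]=\mathfrak g$, where $\mathfrak g$ is the Lie algebra of $G$.

**Proposition 1.3:** *Let $G\subset U(n)$ be a closed subgroup with $G^\circ$ semisimple. There is an $\epsilon>0$ such that, if $H\subset G$ is a closed subgroup and every point of $G$ is within $\epsilon$ of $H$, then $H=G$.*

*Proof:* This is clear for finite $G$. Let $d=\dim G>0$, put $r=1/(12d)$, and write $c(x,y)=xyx^{-1}y^{-1}$.

For unitary $x,x',y$, setting $z=x'^{-1}x$, we have
$$\|xyx^{-1}-x'yx'^{-1}\|=\|zy-yz\|=\|(z-1)(y-1)-(y-1)(z-1)\|\le2\|x-x'\|\,\|y-1\|.$$
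Changing first $x$ and then $y$ in $c(x,y)$, we obtain
$$\|c(x,y)-c(x',y')\|\le 2\|x-x'\|\,\|y-1\|+2\|y-y'\|\,\|x'-1\|.\tag{1.3.1}$$

Choose a basis of $\mathfrak g$ of the form $[X_1,Y_1],\dots,[X_d,Y_d]$, with $X_j,Y_j\in\mathfrak g$. Fix $t>0$ so small that the elements $x_j=e^{tX_j}$ are within $r$ of $1$ and the vectors
$$x_jY_jx_j^{-1}-Y_j=t[X_j,Y_j]+O(t^2)$$
form a basis of $\mathfrak g$. These vectors are the partial derivatives at $0$ of the map
$$\mathbb R^d\to G,\qquad (s_1,\dots,s_d)\mapsto c(x_1,e^{s_1Y_1})\cdots c(x_d,e^{s_dY_d}),$$
which sends $0$ to $1$. By the inverse function theorem, there is an $\epsilon\in(0,r]$ such that every $g\in G$ with $\|g-1\|\le\epsilon$ can be written
$$g=c(x_1,y_1)\cdots c(x_d,y_d),\qquad y_j\in G,\quad\|y_j-1\|\le r.\tag{1.3.2}$$

Now suppose that $\delta=\max_{g\in G}\operatorname{dist}(g,H)\le\epsilon$, and let $g$ attain the maximum. Replace $g$ by $gh^{-1}$, where $h$ is a nearest point of $H$. Then
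$$\operatorname{dist}(g,H)=\|g-1\|=\delta.$$
Write $g$ as in (1.3.2), and choose $x_j',y_j'\in H$ within $\delta$ of $x_j,y_j$. Since $\|x_j'-1\|\le2r$, inequality (1.3.1) gives
$$\|c(x_j,y_j)-c(x_j',y_j')\|\le6r\delta.$$
Replacing the factors one at a time, we see that the element $c(x_1',y_1')\cdots c(x_d',y_d')$ of $H$ is within $6dr\delta=\delta/2$ of $g$. Therefore $\delta\le\delta/2$, so $\delta=0$ and $H=G$. ∎

## 2. Approximation by proper subgroups

This section shows that the hypothesis of the main theorem is necessary. The construction is the standard one, as in [2, §3]; compare [8, §2].

**Lemma 2.1:** *If $G\subset U(n)$ is a closed subgroup and $G^\circ$ is not semisimple, then $G$ is a limit of proper closed subgroups.*

*Proof:* The derived group $D$ of $G^\circ$ is closed and normal in $G$. The identity component of $Q=G/D$ is a non-trivial torus $T$. The finite group $\Gamma=Q/T$, of order $k$ say, acts on $T$ by conjugation.

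Choose representatives $s_\alpha\in Q$ for $\alpha\in\Gamma$, and write $s_\alpha s_\beta=t_{\alpha,\beta}s_{\alpha\beta}$ with $t_{\alpha,\beta}\in T$. Associativity gives
$$t_{\alpha,\beta}\,t_{\alpha\beta,\gamma}=\alpha(t_{\beta,\gamma})\,t_{\alpha,\beta\gamma}.$$
Choose $e_\alpha\in T$ with $e_\alpha^k=\prod_\gamma t_{\alpha,\gamma}$. Taking the product of the identities above over $\gamma$ gives $(t_{\alpha,\beta}e_{\alpha\beta})^k=(\alpha(e_\beta)e_\alpha)^k$. After replacing $s_\alpha$ by $e_\alpha^{-1}s_\alpha$, we therefore have $t_{\alpha,\beta}^k=1$.

For $m\ge1$, the finite set
$$Q_m=\{ts_\alpha : t\in T,\ t^{km}=1,\ \alpha\in\Gamma\}$$
is now closed under multiplication, so it is a proper subgroup of $Q$. Each non-empty open subset of $Q$ meets $Q_m$ for all large $m$. As $G\to Q$ is open, the preimages $G_m$ have the same property in $G$. By compactness, $G_m\to G$. ∎

**Proposition 2.2:** *If $G^\circ$ is not semisimple, then $\mu_{G,V}$ is not isolated.*

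*Proof:* Choose an invariant inner product, so that $G\subset U(n)$. By Lemmas 2.1 and 1.1, it suffices to show that a closed subgroup $H\subset G$ with $\mu_{H,V}=\mu_{G,V}$ equals $G$.

In each $V^{\otimes a}\otimes V^{*\otimes b}$, the spaces of $G$-invariants and $H$-invariants are nested and have equal dimension, so they coincide. The orthogonal projections onto them, which are the averages over $G$ and $H$, coincide too. Comparing entries, we see that every monomial in the matrix entries and their conjugates has the same integral over $G$ as over $H$. By Stone–Weierstrass the two Haar measures are equal, and hence so are their supports. ∎

## 3. The isolation theorem

We first turn a convergent sequence of measures into a convergent sequence of groups.

**Proposition 3.1:** *Suppose that $\mu_{G_i,V_i}$ converges to a Sato–Tate measure $\mu$. After passing to a subsequence, there are an integer $n$ and closed subgroups $H_i\subset G\subset U(n)$ such that*
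$$(H_i,\mathbb C^n)\cong(G_i,V_i),\qquad H_i\to G,\qquad \mu_{G,\mathbb C^n}=\mu.$$

*Proof:* Let $\mu$ be supported in the disc $|z|\le R$, and fix $a\ge1$ with $a!>R^{2a}$. If $\dim V_i\ge a$, the $a!$ permutations of the tensor factors are linearly independent in $\operatorname{End}_{G_i}(V_i^{\otimes a})$. To see this, apply them to $v_1\otimes\cdots\otimes v_a$ with the $v_j$ independent. In that case $F_{G_i,V_i}(a,a)\ge a!$. But $F_{G_i,V_i}(a,a)$ tends to $\int|z|^{2a}\,d\mu<a!$, so $\dim V_i<a$ for large $i$.

Passing to a subsequence and choosing invariant inner products, we may assume that $V_i=\mathbb C^n$ and $G_i\subset U(n)$ for a fixed $n$. By Lemma 1.1, we may also assume that $G_i\to G$. The same lemma shows that the moments of $\mu_{G_i,\mathbb C^n}$ tend to those of $\mu_{G,\mathbb C^n}$. Hence $\mu_{G,\mathbb C^n}=\mu$.

Finally, discard finitely many terms and put $H_i=u_i^{-1}G_iu_i\subset G$, with $u_i$ as in Lemma 1.2. Conjugation by $u_i$ moves each point of $U(n)$ by at most $2\|u_i-1\|$, so $H_i\to G$. ∎

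**Theorem 3.2** (Larsen)**:** *Let $\mu$ be a Sato–Tate measure, and suppose that $G^\circ$ is semisimple for every pair $(G,V)$ with $\mu_{G,V}=\mu$. Then $\mu$ is isolated among all Sato–Tate measures. That is, there is an $N$ such that every pair $(G',V')$ with*
$$F_{G',V'}(a,b)=\int_{\mathbb C}z^a\bar z^b\,d\mu\qquad(0\le a,b\le N)$$
*satisfies $\mu_{G',V'}=\mu$.*

*Proof:* If no $N$ works, there are measures $\mu_{G_i,V_i}\ne\mu$ converging to $\mu$. Take $H_i\subset G$ as in Proposition 3.1. Since $\mu_{G,\mathbb C^n}=\mu$, the group $G^\circ$ is semisimple. By Proposition 1.3, $H_i=G$ for large $i$. Then $\mu_{G_i,V_i}=\mu$, a contradiction. ∎

With Proposition 2.2, this characterizes the isolated points. For completeness we include the principal application, with essentially the deduction given in [8].

**Corollary 3.3:** *For every pair $(G,V)$ with $G$ connected and semisimple and $V$ irreducible, the measure $\mu_{G,V}$ is isolated.*

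*Proof:* Let $\mu_{G',V'}=\mu_{G,V}$, and let $S$ be the identity component of the center of $G'^\circ$. We must show that $S$ is trivial.

Since $F_{G',V'}(1,1)=1$, the representation $V'$ is irreducible. So $G'/G'^\circ$ permutes the weight spaces of $S$ transitively, and the average number of weight spaces fixed by an element is $1$. If there were more than one weight space, some element would therefore fix none. The trace would then vanish on a component of $G'$, giving the measure an atom at $0$. This cannot happen, because the character of $V$ is a non-zero real-analytic function on the connected group $G$.

Thus $S$ acts by scalars. Put $n=\dim V$. As $G$ acts trivially on $\Lambda^nV$, we have $F_{G',V'}(n,0)=F_{G,V}(n,0)>0$, so these scalars are $n$th roots of unity. Since $S$ is connected and acts faithfully, it is trivial. ∎

## 4. Measures approximated by finite groups

The same two propositions give [8, Theorem 4.2].

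**Theorem 4.1:** *Suppose that $\mu_{G_i,V_i}$ converges to a Sato–Tate measure $\mu$ and that every $G_i$ is finite. Then $\mu$ comes from a pair $(G,V)$ in which $G^\circ$ is a torus.*

*Proof:* Take $H_i\subset G$ as in Proposition 3.1, and choose a $G$-invariant inner product on $\mathfrak g\otimes\mathbb C$. Then $\operatorname{Ad}(H_i)\to\operatorname{Ad}(G)$ in the unitary group of this space. The Lie algebra of $\operatorname{Ad}(G)$ is $\mathfrak g$ modulo its center, which is semisimple. By Proposition 1.3, $\operatorname{Ad}(G)=\operatorname{Ad}(H_i)$ for large $i$, so $\operatorname{Ad}(G)$ is finite. Hence $\mathfrak g$ is abelian and $G^\circ$ is a torus. ∎

We close with a remark on the topology. The moment topology is the one in which the theorem is proved in [8], and it cannot be replaced by weak convergence of probability measures. Let $G\times\mathbb Z/m\mathbb Z$ act on the direct sum of $V$ and the regular representation of $\mathbb Z/m\mathbb Z$. The resulting measure is $(1-1/m)\mu_{G,V}$ plus $1/m$ times the translate of $\mu_{G,V}$ by $m$. It differs from $\mu_{G,V}$ but tends to it weakly as $m\to\infty$.
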